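\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\trd}{\operatorname{trd}}
\newcommand*{\rank}{\operatorname{rank}}
\newcommand*{\wt}{\operatorname{wt}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand{\head}[1]{\medbreak\noindent{\bf #1}}

\begin{document}

\title{Ax-Schanuel and unit distances in $\ell_p$ planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $p>1$ be a real number, and let $U_p(n)$ be the greatest number of pairs at
distance one among $n$ points of the plane with the norm $(|x|^p+|y|^p)^{1/p}$.
The problem of estimating $U_2(n)$ is due to Erd\H{o}s [7], and it is now known
that $U_2(n)>n^{1.014}$ for arbitrarily large $n$ [12]. For any explicitly given
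$p\ne 2$, the best upper bound we know of is $O(n^{4/3})$, which holds for all
strictly convex norms [14]. For most norms in the sense of Baire the answer is
almost linear, by Matou\v{s}ek [9] and Alon-Buci\'c-Sauermann [2].
Answering a question of Matou\v{s}ek, Adiprasito and Buci\'c [1] have shown that
{\it $U_p(n)=O(n\log^2 n)$ for all but countably many $p$.}

This note determines, assuming Schanuel's conjecture, exactly which exponents
have $U_p(n)=n(\log n)^{1+o(1)}$: they are the irrational ones.

The upper bound in [1] rests on a theorem of Bays-Kirby-Wilkie [4, Theorem 1.1].
If $p$ is exponentially transcendental, as all but countably many reals are, and
$\gamma=(\gamma_1,\ldots,\gamma_m)$ is a multiplicatively independent tuple of
positive reals, then
$$
\trd\big(\Q(p,\gamma,\gamma^p)/\Q(p)\big)\ge m.
$$
For general irrational $p$ this inequality is false. It fails for $p=\sqrt2$ with
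$\gamma=(2,2^{\sqrt2})$, and for $p=\ln 3/\ln 2$ with $\gamma=(2)$.
We work with the following weaker property.

\head{1.1. Definition.}
For a finitely generated subgroup $G\subset\R_{>0}$ write $G^p=\{g^p:g\in G\}$ and
$$
\delta(G)=\trd\Q(G)+\trd\Q(G^p)-\rank G.
$$
The exponent $p$ is called {\it tame\/} if $\delta(G)\ge -1$ for every such $G$.

\medbreak

Our main result, Theorem 5.1, is an unconditional bound for tame exponents.
{\it Schanuel's conjecture\/} asserts that
$\trd\Q(z_1,\ldots,z_m,e^{z_1},\ldots,e^{z_m})\ge m$ whenever $z_1,\ldots,z_m\in\C$
are linearly independent over $\Q$. It implies that every irrational exponent is
tame (Proposition 2.1), and so we get the following.
Throughout, $\log$ is to base $2$.

\head{1.2. Theorem.}
{\it Assume Schanuel's conjecture. For every irrational $p>1$ there is a constant
$c_p$ such that, for all $n\ge 4$,
$$
U_p(n)\le c_p\, n\log n\log\log n.
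$$}

A proof of Schanuel's conjecture, with a formalization in Lean, was announced in
December 2026 [11]. We have not checked it, and so we keep the conjecture as a
hypothesis. It is used only in Proposition 2.1. Exponentially transcendental
exponents are tame by [4], so for these the bound holds with no hypothesis and
improves that of [1].

Theorem 1.2 is nearly sharp, since it is shown in [1] that, for every $p>1$,
$$
U_p(n)\gg \frac{n\log n\log\log n}{\log\log\log\log n}.
\eqno(1)
$$
For rational exponents we prove, unconditionally, that there are more unit distances.

\head{1.3. Theorem.}
{\it Let $p=r/s>1$, where $r,s$ are positive integers. Then
$$
U_p(n)\ge n(\log n)^{1+1/r-o(1)}.
$$}

\head{1.4. Corollary.}
{\it Assume Schanuel's conjecture, and let $p>1$. Then $U_p(n)=n(\log n)^{1+o(1)}$
if and only if $p$ is irrational. In that case
$U_p(n)=n\log n\,(\log\log n)^{1-o(1)}$.}

\head{Proof of Corollary 1.4.}
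For irrational $p$ combine Theorem 1.2 with (1). For rational $p$ apply
Theorem 1.3. \qed

\medbreak

To prove the upper bound we use Ax-Schanuel to turn tameness into a pair of
valuations, one applied to $\gamma$ and the other to $\gamma^p$. The first sorts the
coordinates of the unit vectors into levels, and the second shows that the resulting
graph on the levels is sparse. Both valuations may vanish on a cyclic group, such as
$2^{\mathbb Z}$ when $2^p=3$. This group is controlled using the real absolute value.

The idea of bounding unit distances through the scarcity of linear relations among
unit vectors is from [9, 2]. The use of a transcendence inequality for powers to
supply this scarcity is from [1].

We do not close the gap between Theorem 1.2 and (1), and we give no new upper bound
for rational $p$.

\medskip
\noindent
{\bf AI disclosure.} This note was researched and written by an AI system.

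\section{Tame exponents}

\head{2.1. Proposition.}
{\it Schanuel's conjecture implies that every irrational $p$ is tame.}

\head{Proof.}
Put $K=\Q(p)$. For a finite dimensional $\Q$-subspace $E\subset\R$ let
$k(E)=\dim_K KE$ and $f(E)=\trd\Q(e^E)$. Since $\trd\Q(E)\le k(E)+\trd K$,
Schanuel's conjecture gives
$$
f(E)\ge \dim E-k(E)-\trd K.
\eqno(2)
$$
Now let $E$ be the $\Q$-span of $\ln G$, of dimension $m=\rank G$.
Transcendence degree is submodular, so
$$
\delta(G)+m=f(E)+f(pE)\ge f(E+pE)+f(E\cap pE).
\eqno(3)
$$
Also $k(E+pE)=k(E)$ and $\dim(E+pE)+\dim(E\cap pE)=2m$.

Suppose $p$ is algebraic. Put $a=k(E)$ and $b=k(E\cap pE)$. By (2) and (3),
$\delta(G)\ge m-a-b$. Choose a $K$-basis $e_1,\ldots,e_a\in E$ of $KE$ whose first $b$
members lie in $E\cap pE$. The elements $e_1,\ldots,e_a,e_1/p,\ldots,e_b/p$ lie in $E$,
and they are linearly independent over $\Q$ because $p$ is irrational.
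So $a+b\le m$ and $\delta(G)\ge 0$.

Suppose $p$ is transcendental (compare [4, \S4]). Put $E'=E\cap p^{-1}E$. Let
$\iota,\mu:E'\to E$ be the inclusion and multiplication by $p$, regarded as
$\Q$-linear maps. As $\iota$ is injective, the matrix $\mu-X\iota$ has full column rank
over $\Q(X)$. Hence
$$
1\otimes\mu-p\otimes\iota:\ K\otimes_\Q E'\to K\otimes_\Q E
$$
is injective. Its image lies in the kernel of the surjection $K\otimes_\Q E\to KE$, so
$k(E)\le m-\dim E'$. Thus $\dim(E+pE)=2m-\dim E'\ge m+k(E)$, and (2) gives
$f(E+pE)\ge m-1$. By (3), $\delta(G)\ge -1$. \qed

\medbreak

We next confine any negative value of $\delta$ to one group of finite rank.
Let $G'\subset G$ be subgroups of $\R_{>0}$, and $k\subset\R$ a field containing $G'$.
We say that $G/G'$ is {\it independent over $k$\/} if a set of coset representatives is
linearly independent over $k$. We abbreviate $\trd(k(G)/k)$ to $\trd(G/k)$.

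\head{2.2. Proposition.}
{\it Let $p$ be tame. There is a finitely generated group $\Delta_0\subset\R_{>0}$, with
divisible hull $\Delta\subset\R_{>0}$, such that:

{\rm (a)} every finitely generated $G\subset\R_{>0}$ with $G\cap\Delta=\{1\}$ satisfies
$$
\trd\big(G/\Q(\Delta)\big)+\trd\big(G^p/\Q(\Delta^p)\big)\ge\rank G;
$$

{\rm (b)} $\Delta/\Delta_0$ is independent over $\Q(\Delta_0)$, and
$\Delta^p/\Delta_0^p$ is independent over $\Q(\Delta_0^p)$.}

\head{Proof.}
Choose $G_0$ with $\delta(G_0)$ least, and let $\Delta$ be its divisible hull.
Then (a) is the inequality $\delta(GG_0)\ge\delta(G_0)$.

Put $k=\Q(G_0)$ and $G_1=\Delta\cap k$. The elements of $G_1$ are units in the
normalization of the ring ${\mathbb Z}[G_0]$. This is a finitely generated domain, so its
unit group is finitely generated [8, Ch. 2, \S7]. Hence so is $G_1$.

We claim that $\Delta/G_1$ is independent over $k$. This is the classical independence
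of real radicals (cf. [10]), and we recall the argument. Let $\rho\in\Delta\setminus G_1$
have degree $d>1$ over $k$. All its conjugates have absolute value $\rho$, so its norm is
$\pm\rho^d$. Therefore its minimal polynomial is $X^d-\rho^d$, and its trace is zero.
Given a relation $\sum c_i\rho_i=0$ over $k$ among representatives of distinct cosets,
dividing by $\rho_j$ and taking the trace gives $c_j=0$.

If $G_1\subset\Delta_0\subset\Delta$ with $\Delta_0$ finitely generated, then
representatives of the finite group $\Delta_0/G_1$ span $\Q(\Delta_0)$ over $k$.
It follows that $\Delta/\Delta_0$ is independent over $\Q(\Delta_0)$.
The same argument applies to the $p$th powers, with
$G_2=\{\gamma\in\Delta:\gamma^p\in\Q(G_0^p)\}$ in place of $G_1$.
So $\Delta_0=G_1G_2$ satisfies (b). \qed

\section{Ax-Schanuel and valuations}

We use Ax's theorem in the following form.

\head{3.1. Theorem.} ([3, Thm. 3])
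{\it Let $f_1,\ldots,f_m$ be holomorphic functions on a connected complex manifold,
linearly independent over $\Q$ modulo constants. Then
$$
\trd_\C\C(f_1,\ldots,f_m,e^{f_1},\ldots,e^{f_m})\ge m+\rho,
$$
where $\rho$ is the generic rank of the map $(f_1,\ldots,f_m)$.} \qed

\medbreak

Let $T=(\C^\times)^m$. For a subtorus $S$ let $\pi_S:T\to T/S$ be the projection.
The next statement is an analogue, for products of varieties, of the formula of [5]
for the dimension of an amoeba, and may well be known.

\head{3.2. Proposition.}
{\it Let $X,Y\subset T$ be irreducible subvarieties, and $XY$ the set of products of their
points. There is a subtorus $S$ such that
$$
\dim XY\ge\dim S+\dim\pi_S(X)+\dim\pi_S(Y).
$$}

\head{Proof.}
We identify all tangent spaces of $T$ with its Lie algebra $\mathfrak t$ by translation.
There are countably many subtori, so we can choose a smooth point $y\in Y$ at which
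every $\pi_S|_Y$ has its generic rank. Put $L=T_yY\subset\mathfrak t$.
Choose a smooth point $x\in X$ at which every $\pi_S|_X$ has its generic rank, and at
which the locally defined map $\ln:X\to\mathfrak t/L$ has its generic rank $\rho$.
The differential of multiplication at $(x,y)$ has image $T_xX+L$, so
$$
\dim XY\ge\rho+\dim L.
$$

Near $x$, the fibre of $X\to\mathfrak t/L$ through $x$ is a connected manifold $A$ of
dimension $\dim X-\rho$. Let $S$ be the smallest subtorus with $A\subset xS$, and let
$\mathfrak s$ be its Lie algebra. Identify $S$ with a power of $\C^\times$.
By the minimality of $S$, Theorem 3.1 applies to the coordinates of the map
$a\mapsto\ln(a/x)$ on $A$, which has rank $\dim A$.

This map takes values in $L\cap\mathfrak s$. The Zariski closure of $A$ is an irreducible
subvariety of $X\cap xS$ through $x$, so has dimension at most $\dim X-\dim\pi_S(X)$.
Therefore
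$$
\dim(L\cap\mathfrak s)+\dim X-\dim\pi_S(X)\ge\dim S+\dim X-\rho.
$$
Since $\dim L=\dim(L\cap\mathfrak s)+\dim\pi_S(Y)$, the result follows. \qed

\medbreak

Valuations are written additively, may have any rank, and are trivial on $\Q$.
We use freely that a valuation extends to any larger field, and that it can be composed
with a valuation of its residue field (see [6]).

\head{3.3. Corollary.}
{\it Let $k,k'\subset\R$ be fields, $\Gamma\subset\R_{>0}$ a finitely generated group, and
$d\ge0$ an integer. Suppose that every subgroup $G\subset\Gamma$ satisfies
$$
\trd(G/k)+\trd(G^p/k')\ge\rank G-d.
$$
Then there are valuations $v,w$ on $\R$, trivial on $k,k'$ respectively, such that the group
$\{\gamma\in\Gamma:v(\gamma)=0,\ w(\gamma^p)=0\}$ has rank at most $d$.}

\head{Proof.}
Let $\gamma_1,\ldots,\gamma_m$ be a basis of $\Gamma$. Let $X\subset T$ be the locus of
$(\gamma_i)$ over $\overline{k}$, and $Y\subset T$ the locus of $(\gamma_i^p)$ over
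$\overline{k'}$. For a subtorus $S$, the characters of $T/S$ correspond to a subgroup
$G\subset\Gamma$ of rank $m-\dim S$, with
$$
\dim\pi_S(X)=\trd(G/k),\qquad \dim\pi_S(Y)=\trd(G^p/k').
$$
So $\dim XY\ge m-d$ by Proposition 3.2.

Let $x_i,y_i$ be the coordinate functions on $X,Y$. At least $m-d$ of the products
$x_iy_i\in\C(X\times Y)$ are algebraically independent over $\C$. Hence there is a
valuation of $\C(X\times Y)$, trivial on $\C$, which gives these products linearly
independent values. Pull it back to $k(\Gamma)$ by $\gamma_i\mapsto x_i$, and to
$k'(\Gamma^p)$ by $\gamma_i^p\mapsto y_i$, to get $v$ and $w$. The homomorphism
$\gamma\mapsto v(\gamma)+w(\gamma^p)$ on $\Gamma$ then has rank at least $m-d$.
Finally extend $v,w$ to $\R$. \qed

\section{Counting with ultrametrics}

By an {\it ultrametric\/} on a finite set $\Omega$ we mean a symmetric function $d$ on
$\Omega\times\Omega$, with values in a totally ordered set having a greatest element
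$\infty$, such that $d(P,P)=\infty$ and
$$
d(P,R)\ge\min\big(d(P,Q),d(Q,R)\big).
$$
So large values mean that points are close, and $d(P,Q)=\infty$ is allowed for $P\ne Q$.
For $a<\infty$ put
$$
\Omega(P,a)=\{Q:d(P,Q)\ge a\},\qquad \Omega^\circ(P,a)=\{Q:d(P,Q)>a\},
$$
and define the {\it weight\/}
$$
\wt(P,a)=\log\big(|\Omega(P,a)|/|\Omega^\circ(P,a)|\big).
$$
We call $(P,a)$ a {\it slot\/} if its weight is at least $1$. Slots play the role of the
light edges in the heavy-light decomposition of a tree [13].

\head{4.1. Lemma.}
{\it If $|\Omega|=n$ then the slots have total weight at most $n\log n$; in particular
there are at most $n\log n$ of them. If $d(P,Q)=a<\infty$ then $(P,a)$ or $(Q,a)$ is a slot.}

\head{Proof.}
For fixed $P$ the sum of the weights telescopes, and is at most $\log n$. If $d(P,Q)=a$ then
$\Omega^\circ(P,a)$ and $\Omega^\circ(Q,a)$ are disjoint subsets of
$\Omega(P,a)=\Omega(Q,a)$. \qed

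\head{4.2. Definition.}
A {\it level function\/} is a map $\nu:\R\to\Lambda\cup\{\infty\}$, with $\Lambda$ totally
ordered, such that $\nu(x)=\infty$ just for $x=0$, and
$$
\nu(-x)=\nu(x),\qquad \nu(x+y)\ge\min\big(\nu(x),\nu(y)\big).
$$
Let $w$ be a valuation on a field $k\subset\R$. We say that $\nu$ is {\it over $(k,w)$\/} if
$w(k^\times)$ acts on $\Lambda$, preserving the order, in such a way that
$\nu(cx)=\nu(x)+w(c)$ for $c\in k^\times$ and $x\ne0$.

\medbreak

A valuation on $\R$ is a level function over its restriction to any subfield.
As for valuations, $\nu(x+y)=\min(\nu(x),\nu(y))$ whenever $\nu(x)\ne\nu(y)$.

\head{4.3. Lemma.}
{\it Let $G/G'$ be independent over $k$, and let $w$ be a valuation on $k$. There is a level
function $\nu$ over $(k,w)$ such that, for $g,h\in G$, we have $\nu(g)=\nu(h)$ if and only if
$g/h\in G'$ and $w(g/h)=0$.}

\head{Proof.}
Extend a set of coset representatives to a $k$-basis $(e_i)_{i\in I}$ of $\R$, and order $I$
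totally. For $x=\sum c_ie_i\ne0$ put $\nu(x)=(i,w(c_i))$, where $i$ is least with $c_i\ne0$.
Order these pairs lexicographically. \qed

\head{4.4. Definition.}
Let $\nu$ be a level function and $\cU\subset\R_{>0}^2$ a finite set. The {\it level graph\/} of
$\cU$ is the bipartite multigraph having, for each $(x,y)\in\cU$, an edge joining the left
vertex $\nu(x)$ to the right vertex $\nu(y)$. It is {\it $\kappa$-sparse\/} if, for all $N\ge1$,
any $N$ of its vertices span at most $\kappa N\log(2N)$ edges.

\head{4.5. Proposition.}
{\it Suppose the level graph of $\cU$ is $\kappa$-sparse, where $\kappa\ge1$. Then among
$n\ge4$ points of $\R^2$ at most
$$
1440\,\kappa\, n\log n\log\log n
$$
pairs have a difference $(\pm x,\pm y)$ with $(x,y)\in\cU$.}

\head{Proof.}
Let $\Omega$ be the set of points. Applying $\nu$ to differences of first coordinates, and to
differences of second coordinates, gives two ultrametrics on $\Omega$. We call their slots
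left and right slots. Balls will always refer to the first ultrametric.

Each pair $\{P,Q\}$ to be counted determines an edge of the level graph, with left end $a$ and
right end $b$, say. By Lemma 4.1 we can choose a left slot $\sigma\in\{(P,a),(Q,a)\}$ and a right
slot $\sigma'\in\{(P,b),(Q,b)\}$. By symmetry, at the cost of a factor $2$, we count only the pairs with
$\wt\sigma\le\wt\sigma'$.

Put $\lambda=\log\log n\ge1$. The {\it scale\/} of a pair is the least
$t\in\{\lambda,2\lambda,4\lambda,\ldots\}$ with $\wt\sigma\le t$. Fix $t$. We will charge each pair of
scale $t$ to its $\sigma$ or its $\sigma'$, so that no slot is charged more than $72\kappa t$ times.

\smallskip
{\it Active vertices.}
Call a left vertex $a$ {\it active\/} at $R\in\Omega$ if some $P\in\Omega(R,a)$ has
$1\le\wt(P,a)\le t$. Then $\Omega^\circ(P,a)$ occupies a fraction between $2^{-t}$ and $1/2$ of
$\Omega(R,a)$. It is equal to or disjoint from $\Omega^\circ(R,a)$, and in both cases
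$$
|\Omega^\circ(R,a)|\le(1-2^{-t})\,|\Omega(R,a)|.
$$
Let $a_1<\ldots<a_s$ be the vertices active at $R$. Since
$\Omega(R,a_{j+1})\subset\Omega^\circ(R,a_j)$, we have $1\le n(1-2^{-t})^s$, and so
$s\le2^t\ln n\le4^t$.

\smallskip
{\it Closures.}
Let $k$ be the least integer exceeding $2\kappa(2t+2)$, so that $k\le9\kappa t$.
As in bootstrap percolation, call a set of vertices {\it closed\/} if every vertex outside it sends
fewer than $k$ edges into it. For $0\le j\le s$ let $\Sigma_j$ be the smallest closed set containing
$a_1,\ldots,a_j$. It is obtained by adjoining, one at a time, vertices which send at least $k$ edges
into the current set. We have $\Sigma_0=\emptyset$, and $|\Sigma_j|<2j$ for $j\ge1$. For otherwise,
after $j$ adjunctions, we would have $2j$ vertices spanning at least $kj>2\kappa j\log(4j)$ edges,
contrary to sparsity.

\smallskip
{\it Orientations.}
By sparsity, every nonempty set of at most $2\cdot4^t$ vertices induces a graph having a vertex of
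degree less than $k$. Removing such vertices in turn, we can orient the edges inside the set so that
all out-degrees are less than $k$. Fix one such orientation for each such set, independently of $R$.

Now $R$ orients the edges which meet $\Sigma_s$ as follows. An edge with exactly one end in some
$\Sigma_j$ points into that $\Sigma_j$. An edge with both ends in $\Sigma_j\setminus\Sigma_{j-1}$
receives the fixed orientation belonging to $\Sigma_j$. As the $\Sigma_j$ are closed, every vertex has
out-degree less than $2k$. Moreover, the direction of an edge which meets $\Sigma_j$ depends only on
$a_1,\ldots,a_j$.

\smallskip
{\it Charging.}
Let $\{P,Q\}$ have scale $t$, and let its edge $e$ have ends $a,b$. For $a'\le a$ we have
$\Omega(P,a')=\Omega(Q,a')$, so the same vertices $a'\le a$ are active at $P$ and at $Q$. The slot
$\sigma$ shows that $a$ is one of them. Hence $P$ and $Q$ give $e$ the same direction. Charge the pair
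to $\sigma$ if $e$ points out of $a$, and to $\sigma'$ if it points out of $b$.

A slot $(R,c)$ is charged only by pairs containing $R$ whose edge points out of $c$ in the orientation
given by $R$. There are fewer than $2k$ such edges, and each belongs to at most $4$ pairs containing $R$.
So the slot is charged at most $8k\le72\kappa t$ times, as required.

Finally, a slot of weight $\theta\ge1$ is charged at scale $t$ only if $t=\lambda$ or $t<2\theta$.
These scales sum to at most $\lambda+4\theta\le5\lambda\theta$. The left and right slots together have
weight at most $2n\log n$. So the number of pairs is at most
$2\cdot72\kappa\cdot5\lambda\cdot2n\log n$. \qed

\medbreak

The next result is our source of sparsity. Let $\nu$ be a level function over $(k,w)$. Let
$D\subset k\cap\R_{>0}$ be a group on which $w$ vanishes, and suppose there is
$\varepsilon\in w(k^\times)$ such that $w(g-1)=\varepsilon$ for all $g\in D\setminus\{1\}$.
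For nonzero reals $P,Q$ and distinct $g,g'\in D$ we then have $\nu((g-g')Q)=\nu(Q)+\varepsilon$. Therefore
$$
\nu(P-gQ)\ne\nu(Q)+\varepsilon\ \Longrightarrow\
\nu(P-g'Q)=\min\big(\nu(P-gQ),\nu(Q)+\varepsilon\big).
\eqno(4)
$$
In particular $g\mapsto\nu(P-gQ)$ takes at most two values on $D$.

\head{4.6. Proposition.}
{\it With $\nu$ and $D$ as above, let $Z$ be a set of nonzero reals on which $\nu$ is injective. Let
$\cA,\cB\subset\R_{>0}$ be finite and nonempty, with the elements of $\cB$ in distinct $D$-orbits, and put
$N=|\cA|+|\cB|$. Then at most $2N+3N\log N$ pairs $(B,z)\in\cB\times Z$ satisfy $z-B\in D\cA$.}

\head{Proof.}
Let $\Omega$ be the set of $D$-orbits of the numbers $-A$ and $B$, for $A\in\cA$ and $B\in\cB$. The formula
$$
d(P,Q)=\max_{g\in D}\nu(P-gQ)
$$
defines an ultrametric on $\Omega$, since $D$ preserves $\nu$. It has at most $N\log N$ slots.
By (4), $d(P,Q)=\nu(P-gQ)$ whenever $\nu(P-gQ)\ne\nu(Q)+\varepsilon$.

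Discard the pairs with $\nu(z)=\nu(B)$ or $\nu(z)=\nu(B)+\varepsilon$. There are at most $2N$ of these.
For a remaining pair write $z=gA+B$. Then $-A-g^{-1}B=-z/g$, so $d(-A,B)=\nu(z)$.
Thus $(B,\nu(z))$ or $(-A,\nu(z))$ is a slot. In the first case the slot determines the pair, so this case
accounts for at most $N\log N$ pairs.

Sort the other pairs into at most $N\log N$ batches according to the slot $(-A,\nu(z))$. Two pairs
$(B,z),(B',z)$ in one batch satisfy $z-B'=g(z-B)$ for some $g\in D\setminus\{1\}$. Then
$$
\nu(B'-gB)=\nu\big((1-g)z\big)=\nu(z)+\varepsilon\ne\nu(B)+\varepsilon,
$$
and so $d(B',B)=\nu(z)+\varepsilon$. By Lemma 4.1, for all but at most one pair $(B,z)$ of each batch,
$(B,\nu(z)+\varepsilon)$ is a slot. This slot again determines the pair.
Hence the batches contain at most $2N\log N$ pairs in all. \qed

\section{Main Theorem}

\head{5.1. Theorem.}
{\it Let $p>1$ be tame. There is a constant $c_p$ such that, for all $n\ge4$,
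$$
U_p(n)\le c_p\,n\log n\log\log n.
$$}

Theorem 1.2 follows from this and Proposition 2.1.

\medskip

We first fix some data depending only on $p$. Take $\Delta_0\subset\Delta$ from Proposition 2.2, and put
$$
F=\Q(\Delta_0),\qquad F'=\Q(\Delta_0^p).
$$
As $p$ is tame, Corollary 3.3 applies to $\Delta_0$ with $k=k'=\Q$ and $d=1$. Let $v,w$ be the resulting
valuations, and put
$$
H_0=\{\gamma\in\Delta_0:v(\gamma)=0\},\qquad C=\{\gamma\in H_0:w(\gamma^p)=0\}.
$$
Then $C$ is trivial or infinite cyclic.

If $C$ is trivial put $D=\{1\}$ and $\ell=1$. Otherwise let $\tau>1$ generate $C^p$. Let $\ell$ be the
multiplicative order of the residue of $\tau$ at $w$ if this is finite, and $\ell=1$ if not. Let $D$ be
generated by $g=\tau^\ell$. Then $w(g^m-1)$ is the same for all integers $m\ne0$. Indeed in the first case
$(g^m-1)/(g-1)$ has residue $m\ne0$, and in the second $w(g^m-1)=0$.
So $D$ is as in Proposition 4.6, with $k=F'$, and it has index $\ell$ in $C^p$.

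Implied constants in this section depend only on these data.
A {\it unit vector\/} will mean a pair $(x,y)$ with $0<x\le y$ and $x^p+y^p=1$. Thus $1/2\le y^p<1$.

\head{5.2. Lemma.}
{\it Let $\nu$ be a level function over $(F',w)$. Let $H\subset\R_{>0}$ be a group containing $C$ such that,
for $h,h'\in H$, the equality $\nu(h^p)=\nu(h'^p)$ implies $h/h'\in C$. Let $\cA,\cB\subset\R_{>0}$ be finite
and nonempty, with the elements of $\cB$ in distinct cosets of $C^p$, and put $N=|\cA|+|\cB|$.
Then there are $O(N\log(2N))$ unit vectors of the form
$$
(x^p,y^p)=(gA/z,\,B/z),\qquad A\in\cA,\ B\in\cB,\ g\in C^p,\ z\in H^p.
\eqno(5)
$$}

\head{Proof.}
Such a vector is determined by $(B,z)$, and $z-B=gA$. If $C$ is trivial, apply Proposition 4.6 with $Z=H^p$.

Otherwise, multiplying $B,g,z$ by a common power of $\tau$, we may assume that $\cB\subset[1,\tau)$.
Then $z=B/y^p\in[1,2\tau)$. A coset of $C^p$ meets this interval in $O(1)$ points, so the possible $z$ can be
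divided into $O(1)$ sets $Z$, on each of which $\nu$ is injective. Apply Proposition 4.6 to each $Z$, with
$\cA$ replaced in turn by $\tau^i\cA$ for $0\le i<\ell$. \qed

\head{Proof of Theorem 5.1.}
Among $n$ points, at most $2n$ unit distances are parallel to an axis. By the symmetry exchanging the axes,
it suffices to count the pairs with difference $(\pm x,\pm y)$, where $(x,y)$ lies in a finite set $\cU$ of unit
vectors. We will divide $\cU$ into two parts, and give each a level function for which its level graph is
$O(1)$-sparse. The theorem then follows from Proposition 4.5.

Let $\Gamma$ be generated by $\Delta$ and the coordinates of the members of $\cU$. Since $\Delta$ is divisible,
$\Gamma=\Delta\times\Gamma_1$ with $\Gamma_1$ finitely generated. By Proposition 2.2(a), Corollary 3.3 applies to
$\Gamma_1$ with $k=\Q(\Delta)$, $k'=\Q(\Delta^p)$ and $d=0$. This gives valuations $V,W$ on $\R$, trivial on
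$\Q(\Delta),\Q(\Delta^p)$ respectively, such that the groups
$$
\Gamma_V=\{\gamma\in\Gamma:V(\gamma)=0\},\qquad \Gamma_W=\{\gamma\in\Gamma:W(\gamma^p)=0\}
$$
have intersection $\Delta$. We record two consequences.

\smallskip
(i) {\it $\Gamma_W/\Delta_0$ is independent over $F$, and $\Gamma_V^p/\Delta_0^p$ is independent over $F'$.}
Indeed $V$ takes distinct values on the cosets of $\Delta$ in $\Gamma_W$, so $\Gamma_W/\Delta$ is independent over
$\Q(\Delta)$. Now apply Proposition 2.2(b). The second assertion is proved in the same way using $W$.

\smallskip
(ii) {\it If $h\in\Gamma_V$, and $h^p$ has value $0$ and residue $1$ at $W$, then $h=1$.}
Indeed $h\in\Delta$, and the residue map of $W$ is injective on $\Q(\Delta^p)$.

\smallskip
Let $\cU_1$ consist of the members of $\cU$ with both coordinates in $\Gamma_W$, and let $\cU_2$ consist of the rest.

\medskip
{\it The level graph of $\cU_1$.}
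By (i) and Lemma 4.3 there is a level function over $(F,v)$ whose fibres on $\Gamma_W$ are the cosets of $H_0$.
We use this level function, so that the vertices are cosets of $H_0$. Consider the edges $(x,y)$ spanned by
$N$ vertices.

At a given right vertex, the edges with $w(y^p)=0$ have their $y^p$ in one coset of $C^p$, and also in $[1/2,1)$.
Since $y$ determines $x$, there are $O(N)$ such edges in all. Discard them.

For any other edge put $\omega=w(x^p)-w(y^p)$. As $x^p+y^p=1$, either $w(y^p)<0$ and $\omega=0$, or
$w(x^p)=0$ and $\omega=-w(1-x^p)$. At a given left vertex, the numbers $x^p$ with $w(x^p)=0$ lie in one coset of
$C^p$, that is, in $\ell$ orbits of $D$. By (4), $w(1-x^p)$ takes at most two values on each orbit. So $\omega$ takes
at most $2\ell+1$ values at each left vertex. We can therefore divide the edges into $2\ell+1$ subgraphs, in each of
which $\omega=\omega_a$ depends only on the left end $a$.

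Take a connected component of one of these subgraphs. Two of its edges with a common end have values $w(y^p)$
which are congruent modulo $w(H_0^p)$. Hence all these values are congruent to one of them, say $\beta$.
So we can choose a representative $\eta_b$ of each right vertex $b$, and $\xi_a$ of each left vertex $a$, with
$$
w(\eta_b^p)=\beta,\qquad w(\xi_a^p)=\beta+\omega_a.
$$
For an edge $(x,y)$ with ends $a,b$, put $z=(\eta_b/y)^p$ and $g=z(x/\xi_a)^p$. Both lie in $H_0^p$, and $w(g)=0$,
so $g\in C^p$. Thus (5) holds with $A=\xi_a^p$ and $B=\eta_b^p$. Lemma 5.2 applies, with $H=H_0$ and $\nu=w$.
Summing over the components and the subgraphs gives $O(N\log(2N))$ edges.

\medskip
{\it The level graph of $\cU_2$.}
The residue field of $V$ contains a copy of $\Q(\Delta)$. Extend $v|_{\Q(\Delta)}$ to this residue field, and compose
with $V$ to get a valuation $\tilde v$ on $\R$. The group $H=\{\gamma\in\Gamma:\tilde v(\gamma)=0\}$ satisfies
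$$
H\subset\Gamma_V,\qquad H\cap\Delta_0=H_0.
$$
We use $\tilde v$ as the level function, so that the vertices are cosets of $H$. Consider again the edges $(x,y)$
spanned by $N$ vertices.

If $W(y^p)>0$ then $x^p$ has value $0$ and residue $1$ at $W$. By (ii) there is at most one such edge at each left
vertex. Likewise there is at most one edge with $W(x^p)>0$ at each right vertex. Discard these edges, of which there
are at most $N$. By the definition of $\cU_2$, every other edge has $W(x^p)=W(y^p)<0$. So
$(x/y)^p=y^{-p}-1$ has value $0$ and residue $-1$ at $W$.

Take a connected component of what remains, and a spanning tree of it. Starting from a representative of one vertex and
moving along the tree, choose representatives $\xi_a,\eta_b$ of its left and right vertices so that $\xi_a/\eta_b=x/y$
for each edge of the tree.

Now let $(x,y)$ be any edge of the component, with ends $a,b$. The path from $a$ to $b$ in the tree has odd length, so
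$(\xi_a/\eta_b)^p$ has value $0$ and residue $-1$ at $W$. Applying (ii) to
$(\xi_a/x)(y/\eta_b)\in H$, we find that $\xi_a/\eta_b=x/y$ for this edge too.
Thus (5) holds with $A=\xi_a^p$, $B=\eta_b^p$, $g=1$ and $z=(\eta_b/y)^p\in H^p$.

By (i), Lemma 4.3 applies to $\Gamma_V^p/\Delta_0^p$ and gives a level function $\nu$ over $(F',w)$.
If $h,h'\in H$ and $\nu(h^p)=\nu(h'^p)$, then $h/h'\in H\cap\Delta_0=H_0$ and $w((h/h')^p)=0$, so $h/h'\in C$.
Hence Lemma 5.2 applies. Summing over the components gives $O(N\log(2N))$ edges, which completes the proof. \qed

\section{Rational exponents}

When $p$ is rational, many integers have integral $p$th powers. We rescale by such integers, choosing them with small
prime factors so that they have a small common multiple.

\head{Proof of Theorem 1.3.}
Fix an integer $k\ge1$, and let $Y$ be a large integer. Let $M$ be the set of products of $k$ integers from $(Y,2Y]$.
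By the divisor bound, $|M|=Y^{k-o(1)}$. Every $m\in M$ divides $Q=((2Y)!)^k$.

For $0<\theta<1$ put
$$
\xi_i=(i+\theta)^{1/p}\quad(0\le i<Y^{kr}),\qquad
\eta_j=(j-\theta)^{1/p}\quad(1\le j\le(2Y)^{kr}).
$$
As analytic functions of $\theta$ the $\xi_i$ are linearly independent, since each has a branch point at which the others
are holomorphic. The same holds for the $\eta_j$. Avoiding countably many values, we fix $\theta$ so that the numbers
$\xi_i$ are linearly independent over $\Q$, and so are the $\eta_j$.

Consider the points
$$
Q^{-s}\Big(\sum_i\alpha_i\xi_i,\ \sum_j\beta_j\eta_j\Big),\qquad
\alpha_i,\beta_j\in\{0,1,\ldots,2Q^s-1\}.
$$
They are distinct, and their number $n_Y$ satisfies $\log n_Y=Y^{kr+1+o(1)}$.

Let $0\le i<Y^{kr}$ and $m\in M$, and put $j=m^r-i$. Then $1\le j\le(2Y)^{kr}$, and the vector $m^{-s}(\xi_i,\eta_j)$ has
norm one, because
$$
\xi_i^p+\eta_j^p=m^r=(m^s)^p.
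$$
Adding this vector increases each of $\alpha_i,\beta_j$ by the integer $(Q/m)^s\le Q^s$. So it is the difference of at least
$n_Y/4$ pairs of our points. Different $(i,m)$ give different vectors, all with positive coordinates.
Hence the points determine at least $n_YY^{kr+k-o(1)}$ unit distances.

Given a large $n$, take the largest $Y$ with $n_Y\le n$, so that $\log n=Y^{kr+1+o(1)}$. A union of
$\lfloor n/n_Y\rfloor$ disjoint translates of our set shows that
$$
U_p(n)\ge n(\log n)^{(kr+k)/(kr+1)-o(1)}.
$$
As $k$ is arbitrary and $(kr+k)/(kr+1)\to1+1/r$, the theorem follows. \qed

\bigbreak
\centerline{References}
\medskip

\begin{enumerate}

\item[1.] K. Adiprasito and M. Buci\'c, The unit distance problem in typical $\ell_p$ norms,
arXiv:2612.22898.

\item[2.] N. Alon, M. Buci\'c, and L. Sauermann, Unit and distinct distances in typical norms,
{\it Geom. Funct. Anal.} {\bf 35} (2025), 1--42.

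\item[3.] J. Ax, On Schanuel's conjectures, {\it Ann. of Math. (2)} {\bf 93} (1971), 252--268.

\item[4.] M. Bays, J. Kirby, and A. J. Wilkie, A Schanuel property for exponentially transcendental
powers, {\it Bull. London Math. Soc.} {\bf 42} (2010), 917--922.

\item[5.] J. Draisma, J. Rau, and C. H. Yuen, The dimension of an amoeba,
{\it Bull. London Math. Soc.} {\bf 52} (2020), 16--23.

\item[6.] A. J. Engler and A. Prestel, {\it Valued fields}, Springer, Berlin, 2005.

\item[7.] P. Erd\H{o}s, On sets of distances of $n$ points,
{\it Amer. Math. Monthly} {\bf 53} (1946), 248--250.

\item[8.] S. Lang, {\it Fundamentals of Diophantine geometry}, Springer, New York, 1983.

\item[9.] J. Matou\v{s}ek, The number of unit distances is almost linear for most norms,
{\it Adv. Math.} {\bf 226} (2011), 2618--2628.

\item[10.] L. J. Mordell, On the linear independence of algebraic numbers,
{\it Pacific J. Math.} {\bf 3} (1953), 625--630.

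\item[11.] OpenAI, Schanuel's conjecture, preprint, December 2026, github.com/openai/math.

\item[12.] W. Sawin, An explicit lower bound for the unit distance problem, arXiv:2605.20579.

\item[13.] D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees,
{\it J. Comput. System Sci.} {\bf 26} (1983), 362--391.

\item[14.] L. A. Sz\'ekely, Crossing numbers and hard Erd\H{o}s problems in discrete geometry,
{\it Combin. Probab. Comput.} {\bf 6} (1997), 353--358.

\end{enumerate}

\end{document}
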